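\documentclass[12pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title{\Large Efficiency theory without regularity:\\
Exact minimax constants for non-differentiable functionals\\ and irregular statistical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The H\'ajek--Le Cam theory gives exact minimax constants for differentiable functionals in regular models. Outside this setting, general methods give lower bounds, and matching constants have been obtained case by case. We remove both restrictions for models of finite Hellinger dimension. First, for any functional whose Hellinger modulus of continuity grows polynomially, submodels with a bounded number of points determine the minimax risk up to a factor $1+\varepsilon$, at every sample size. Second, suppose that the density and the functional are definable, which includes those given by formulas in powers, exponentials, logarithms and indicators. Then the minimax risk either decays faster than every power of $n$ or is asymptotic to a constant times the squared modulus. The constant is the largest minimax risk among the limit experiments, and a local asymptotic minimax theorem holds with equality at exceptional parameters as well as generic ones. Densities may have jumps or poles, and parameters need not be identified. Finally, we show that in infinite dimension the reduction of estimation to testing can fail completely.
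\end{abstract}

{\small\textit{Keywords---} Local asymptotic minimax theorem, Efficiency theory, Limit experiments, Hellinger modulus of continuity, Non-differentiable functionals, Irregular statistical models, O-minimality}

\section{Introduction}
Let $X_1,\dots,X_n$ be independent and identically distributed (IID) observations from $P_\theta$, where $\theta\in\Theta$, and let $\psi:\Theta\to\R^q$ be a functional. For $A\subseteq\Theta$ and any norm $\|\cdot\|$, we study the minimax risk
\[
R_n(A):=\inf_T\,\sup_{\theta\in A}\,\E_\theta\|T(X_1,\dots,X_n)-\psi(\theta)\|^2 .
\]
When the model is regular and $\psi$ is differentiable, the local asymptotic minimax (LAM) theorem identifies the leading constant of this risk (H\'ajek, 1972; Le Cam, 1972). Takatsu and Kuchibhotla (2024) called for an efficiency theory that needs neither hypothesis, and they derived non-asymptotic lower bounds that remain valid without them. Their bounds recover the classical constant in regular problems. In irregular problems they recover the rate, but the constant is not shown to be sharp.

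A full efficiency theory has to show that the normalized risk converges, identify the limit, and provide an estimator that attains the lower bound. This manuscript does so for a large class of finite-dimensional problems, with no smoothness condition on the density or the functional.

\subsection{Summary of main results}
Let $H$ be the Hellinger distance, and define the modulus of continuity
\[
\omega(\delta):=\sup\{\|\psi(\theta)-\psi(\theta')\| : H(\theta,\theta')\le\delta\}.
\]
The first result is non-asymptotic. Suppose that $(\Theta,H)$ has finite dimension and that $\omega$ grows at most polynomially beyond $n^{-1/2}$. Theorem~\ref{thm:finite} shows that
\[
\sup_{|F|\le k}R_n(F)\;\le\; R_n(\Theta)\;\le\;(1+\varepsilon)\sup_{|F|\le k}R_n(F),
\]
where $k$ is polynomial in $1/\varepsilon$ and does not depend on $n$. The sets $F$ can be taken of Hellinger diameter $O(n^{-1/2})$. Thus local priors with boundedly many atoms lose an arbitrarily small fraction of the risk, however irregular the problem is.

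The second result gives exact constants. Suppose that the model has finite Hellinger dimension, that $\psi$ is bounded, and that both are definable (Section~\ref{sec:definable}). Theorem~\ref{thm:global} shows that, unless the risk decays faster than every power of $n$,
\[
\lim_{n\to\infty}\frac{R_n(\Theta)}{\omega^2(n^{-1/2})}=\sup_{\cE\in\cL}R(\cE)\in(0,\infty).
\]
Here $\cL$ is the set of finite estimation problems that arise as limits of local submodels, and $R(\cE)$ is the minimax risk of $\cE$. Theorem~\ref{thm:local} is the corresponding LAM theorem at a given parameter. The role of local asymptotic normality is played by Theorem~\ref{thm:limits}: in a definable model, every limit along a subsequence of sample sizes is also a limit along the whole sequence. The dimension condition holds automatically for location, scale and regression families built from a definable density, under a mild integrability condition (Proposition~\ref{prop:affine}).

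The third result shows what can go wrong in infinite dimension. Theorem~\ref{thm:counter} constructs a model with a Hilbert-valued parameter. Every Lipschitz functional of this parameter is estimable at the parametric rate, and yet the parameter has no uniformly consistent estimator.

\subsection{Motivation}
\subsubsection{Existing results on sharp constants}
Le Cam's theory provides a lower bound from any limit experiment that one can exhibit (Le Cam, 1972, 1986). It does not say that limits exist, or that the resulting bounds are attained over a whole model. These questions have been answered for particular classes. Ibragimov and Has'minskii (1981) treat densities with prescribed jumps and singularities. Song (2014) treats translation-scale equivariant transforms of a regular parameter, and Fang (2014) treats plug-in estimators of directionally differentiable functionals. Young (2026) sharpens the van Trees inequality and its extension by Takatsu and Kuchibhotla (2024). The modulus $\omega$ is known to determine the risk up to constant factors for linear functionals on convex models (Donoho and Liu, 1991; Polyanskiy and Wu, 2019).

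The work closest to Theorem~\ref{thm:global} is Yang and Wu (2026). They obtain exact global constants near nonidentification, assuming a likelihood expansion with a Gaussian limit, a scalar unidentified coordinate, and an efficient statistic. We assume no expansion and no form for the limit. In return, our constant is variational and generally has no closed form.

\subsubsection{Origins of the techniques}
The preliminary estimator below is due to Le Cam (1973) and Birg\'e (1983), and the reduction of a precompact experiment to a finite net is classical (Le Cam, 1986). We combine local estimators by the random ball partitions of Calinescu, Karloff and Rabani (2005) and Gupta, Krauthgamer and Lee (2003). Algebraic and analytic geometry were applied to singular models by Drton (2009) and Watanabe (2009). Our use of o-minimality differs in that we apply it to Hellinger transforms, which allows discontinuous and unbounded densities. The integration lemma that this requires adapts an argument of Rosenlicht (1983).

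\subsection*{Organization.}
Section~\ref{sec:setup} gives background. Section~\ref{sec:finite} contains the non-asymptotic theorem and Section~\ref{sec:asymp} the exact constants. Section~\ref{sec:applications} gives applications, Section~\ref{sec:infinite} concerns infinite dimension, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendices.

\subsection*{Notation.}
We write $p_\theta$ for the density of $P_\theta$ and $H^2(\theta,\theta'):=\int(p_\theta^{1/2}-p_{\theta'}^{1/2})^2$. The closed Hellinger ball is $B(\theta,\delta)$. The probability simplex in $\R^k$ is $\Delta_k$, and $0^0:=1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Setup and background}\label{sec:setup}
\subsection{Preliminaries}
We use two conditions.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=1.5cm]
\item\label{as:dim} For all $\delta>0$ and $t\ge1$, every Hellinger ball of radius $t\delta$ contains at most $(4t)^D$ points at mutual distances greater than $\delta$.
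\item\label{as:growth} For all $\theta,\theta'$, we have $\|\psi(\theta)-\psi(\theta')\|\le r\{1+\sqrt n\,H(\theta,\theta')\}^\beta$.
\end{enumerate}
A model satisfying \ref{as:dim} for some $D$ is said to have \emph{finite Hellinger dimension}. This is the usual doubling condition, and it passes to submodels. Condition \ref{as:growth} fixes the scale $r>0$ of the problem at sample size $n$, for a given exponent $\beta\ge0$.

We also record the two-point bound. If $H^2(\theta,\theta')\le1/n$, then $\int\min(p_\theta^{\otimes n},p_{\theta'}^{\otimes n})\ge\frac12(1-\frac1{2n})^{2n}\ge\frac18$. Since $\|T-a\|^2+\|T-b\|^2\ge\|a-b\|^2/2$, it follows that
\begin{equation}\label{eq:twopoint}
R_n(\Theta)\ge\omega^2(n^{-1/2})/32 .
\end{equation}

\subsection{Finite problems and their limits}
A \emph{finite problem} $\cE$ consists of distributions $Q_1,\dots,Q_k$, with densities $f_1,\dots,f_k$, and targets $z_1,\dots,z_k\in\R^q$. Its minimax risk and its Hellinger transform are
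\[
R(\cE):=\inf_T\max_i\E_{Q_i}\|T-z_i\|^2,\qquad
\varphi_\cE(\alpha):=\int\prod_i f_i^{\alpha_i},\quad\alpha\in\Delta_k .
\]
Its \emph{standard measure} $\sigma$ is the image of $\sum_iQ_i$ under the map $(f_1,\dots,f_k)/\sum_if_i$. Standard measures form a weakly compact set. They are determined by their Hellinger transforms, and weak convergence is equivalent to pointwise convergence of the transforms (Le Cam, 1986; Torgersen, 1991). By the minimax theorem,
\begin{equation}\label{eq:bayes}
R(\cE)=\max_{\pi\in\Delta_k}\int\min_{a\in\R^q}\sum_i\pi_iu_i\|a-z_i\|^2\,d\sigma(u).
\end{equation}
The integrand is jointly continuous in $(\pi,u,z)$, so $R(\cE)$ is continuous in $(\sigma,z)$.

\begin{definition}[Limit problems]\label{def:limit}
Let $\Theta_n\subseteq\Theta$ and $r_n>0$. A finite problem $\cE$ is a \emph{limit problem} of $(\Theta_n,r_n)$ if, along a subsequence, there are $\theta_{n,1},\dots,\theta_{n,k}\in\Theta_n$ such that
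\begin{enumerate}
\item[(i)] $\sqrt n\,H(\theta_{n,i},\theta_{n,1})$ is bounded for each $i$,
\item[(ii)] the Hellinger transform of $(P_{\theta_{n,i}}^{\otimes n})_{i\le k}$ converges pointwise to $\varphi_\cE$, and
\item[(iii)] $\{\psi(\theta_{n,i})-\psi(\theta_{n,1})\}/r_n\to z_i$ for each $i$.
\end{enumerate}
We write $\cL(\Theta_n,r_n)$ for the set of all limit problems, over all $k$.
\end{definition}
The base point $\theta_{n,1}$ may drift with $n$. The experiment in a limit problem is infinitely divisible, so it is the product of a Gaussian and a Poisson experiment (Le Cam, 1986, Chapter 9; Janssen, Milbrodt and Strasser, 1985). In the classical setting only Gaussian shifts and linear targets occur.

\subsection{Definable models}\label{sec:definable}
Throughout, \emph{definable} means definable with real parameters in the structure $(\R_{\mathcal G},\exp)$ of van den Dries and Speissegger (2000). The following properties suffice for the main text; see van den Dries (1998) for an introduction.

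Polynomials, $\exp$, $\log$, $(x,a)\mapsto x^a$, the Gamma function on $(0,\infty)$, and restrictions of analytic functions to compact boxes are definable. Definability is preserved by algebraic operations, composition, case distinctions by inequalities, quantifiers, and suprema over definable sets. The structure is \emph{o-minimal}: every definable subset of $\R$ is a finite union of points and intervals. Consequently, a definable function of one variable is piecewise monotone and piecewise $C^1$, and it has one-sided limits in $[-\infty,\infty]$.

A model is \emph{definable} if $\Theta\subseteq\R^d$ is definable and $(x,\theta)\mapsto p_\theta(x)$ is a definable Lebesgue density on $\R^m$. Finite sample spaces are included by replacing each atom with an interval. The normal, Student, Laplace, uniform, Gamma, Beta, Weibull and Pareto families are definable, with all parameters unknown, and so are their finite mixtures. Definable functionals include maxima, absolute values, eigenvalues, and optimal values of polynomial programs.

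\section{A sharp non-asymptotic minimax bound}\label{sec:finite}
This section makes no definability assumption. Define the \emph{$k$-point bound}
\[
R_n^{(k)}:=\sup\{R_n(F): F\subseteq\Theta,\ |F|\le k,\ \operatorname{diam}_H F\le k/\sqrt n\}.
\]
By \eqref{eq:bayes}, this is the best Bayes lower bound from local priors with at most $k$ atoms.

\begin{theorem}[Sharpness of finite-point bounds]\label{thm:finite}
For all $D,\beta,q$ there is a constant $C$ with the following property. If \ref{as:dim} and \ref{as:growth} hold, $\varepsilon\in(0,1)$, and $k\ge(C/\varepsilon)^C$, then
\[
R_n^{(k)}\le R_n(\Theta)\le R_n^{(k)}+\varepsilon r^2 .
\]
\end{theorem}
When \ref{as:growth} holds with $r=K\omega(n^{-1/2})$, inequality \eqref{eq:twopoint} shows that the gap is at most $32K^2\varepsilon R_n(\Theta)$. This is the multiplicative form stated in the introduction.

\begin{remark}[The estimator]
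The upper bound is constructive. We cover $\Theta$ by Hellinger balls of radius of order $n^{-1/2}$ and solve a $k$-point problem in each ball. Each solution is clipped around a preliminary estimate. The clipped solutions are then averaged, with weights that vary slowly with the preliminary estimate. The sample is not split.
\end{remark}

Theorem~\ref{thm:finite} gives a converse to Le Cam's lower bound from limit experiments.

\begin{corollary}\label{cor:limsup}
Suppose that, for all large $n$, the set $\Theta_n$ satisfies \ref{as:dim} and \ref{as:growth} with $r=Kr_n$, where $D,\beta,K$ do not depend on $n$. Then
\[
\limsup_{n\to\infty}\frac{R_n(\Theta_n)}{r_n^2}=\sup_{\cE\in\cL(\Theta_n,r_n)}R(\cE)<\infty .
\]
\end{corollary}

\section{Asymptotic properties}\label{sec:asymp}
\subsection{Existence of limit experiments}
Without further assumptions, different subsequences can produce different limits. Definability excludes this.

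\begin{theorem}\label{thm:limits}
Let the model and $\psi$ be definable. Let $(\Theta_s)_{s\ge1}$ be a definable family of subsets of $\Theta$, and let $r_n\sim r(n)$ for a positive definable function $r$.
\begin{enumerate}
\item[(i)] Every $\cE\in\cL(\Theta_n,r_n)$ satisfies Definition~\ref{def:limit} along the whole sequence of sample sizes.
\item[(ii)] Under the conditions of Corollary~\ref{cor:limsup},
\[
\lim_{n\to\infty}\frac{R_n(\Theta_n)}{r_n^2}=\sup_{\cE\in\cL(\Theta_n,r_n)}R(\cE).
\]
\end{enumerate}
\end{theorem}
Part (i) needs no condition on dimension. The sets $\Theta_n$ can be the whole model, Euclidean balls of radius $cn^{-a}$, or neighborhoods of a singular locus.

\subsection{Exact global and local minimax constants}
The next two theorems remove the growth condition and identify the normalization.

\begin{theorem}[Exact minimax constant]\label{thm:global}
Consider a definable model of finite Hellinger dimension and a bounded definable functional $\psi$. Exactly one of the following holds.
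\begin{enumerate}
\item[(i)] For every $A>0$, we have $\omega(\delta)=O(\delta^A)$ as $\delta\downarrow0$ and $R_n(\Theta)=O(n^{-A})$.
\item[(ii)] We have $\omega^2(n^{-1/2})=n^{-\gamma}\ell(n)$ for some $\gamma\ge0$ and some slowly varying $\ell>0$, and
\[
\lim_{n\to\infty}\frac{R_n(\Theta)}{\omega^2(n^{-1/2})}
=\sup_{\cE\in\cL(\Theta,\,\omega(n^{-1/2}))}R(\cE)\in[1/32,\infty).
\]
\end{enumerate}
\end{theorem}
In case (ii), the estimator of Theorem~\ref{thm:finite} with $\varepsilon=\varepsilon_n\to0$ attains the constant. The theorem includes ill-posed problems, for which $\omega(0+)>0$ and the risk has a positive limit.

For the local version, fix any $\theta_0\in\Theta$ and define
\[
\omega_0(\delta):=\sup\{\|\psi(\theta)-\psi(\theta_0)\|:H(\theta,\theta_0)\le\delta\}.
\]
Let $\cL(\theta_0)$ be the set of limit problems with $r_n=\omega_0(n^{-1/2})$ and with $\sqrt n\,H(\theta_{n,i},\theta_0)$ bounded for each $i$.

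\begin{theorem}[Local asymptotic minimax theorem without regularity]\label{thm:local}
Consider a definable model and a bounded definable functional $\psi$. Suppose that some Hellinger ball around $\theta_0$ has finite dimension, and that $\omega_0(\delta)\neq O(\delta^A)$ for some $A$. Then
\[
\lim_{c\to\infty}\liminf_{n\to\infty}\frac{R_n(B(\theta_0,c/\sqrt n))}{\omega_0^2(n^{-1/2})}
=\lim_{c\to\infty}\limsup_{n\to\infty}\frac{R_n(B(\theta_0,c/\sqrt n))}{\omega_0^2(n^{-1/2})}
=\sup_{\cE\in\cL(\theta_0)}R(\cE).
\]
\end{theorem}
The common value can be infinite. For example, this happens for $\psi(\theta)=\theta^2$ at $\theta_0=0$ in the normal location model.

\section{Applications}\label{sec:applications}
\subsection{Location, scale and regression families}
For an invertible affine map $g$ of $\R^m$, let $P_g$ be the law of $g(Y)$, where $Y$ has density $f$.

\begin{proposition}\label{prop:affine}
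Let $f$ be a definable density with $\int(f^{1+a}+|x|^af)<\infty$ for some $a>0$. Let $\Theta$ be a definable set of invertible affine maps with compact closure in the affine group. Then $\{P_g:g\in\Theta\}$ has finite Hellinger dimension. If $\Theta$ is connected, then case (ii) of Theorem~\ref{thm:global} holds for every bounded, definable, non-constant $\psi$.
\end{proposition}
The density may have jumps, cusps and poles, located on arbitrary definable sets. The proposition covers linear regression with irregular errors and a known definable design density. It also covers the uniform distribution on an unknown ellipsoid or simplex.

\begin{example}[A power of the positive part]
Let $f$ be a univariate density as in Proposition~\ref{prop:affine}. Take $p_\theta=f(\cdot-\theta)$ for $\theta\in[-1,1]$, and $\psi(\theta)=\max(\theta,0)^\alpha$ with $0<\alpha\le1$. Put $u_n:=\sup\{h\in[0,1]:nH^2(0,h)\le1\}$. Then $\omega(n^{-1/2})=u_n^\alpha$ for large $n$, so $R_n(\Theta)/u_n^{2\alpha}$ has a finite positive limit for every such $f$. The order of $u_n$ is $n^{-1/2}$ for the normal density, $(n\log n)^{-1/2}$ for the triangular density, and $n^{-1}$ for the uniform density.

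If $f$ has finite Fisher information $I$, the limit problems at $\theta_0=0$ are finite subproblems of a Gaussian shift. By Theorem~\ref{thm:local}, the local risk multiplied by $n^\alpha$ then has the limit $I^{-\alpha}\kappa_\alpha$. Here $\kappa_\alpha$ is the minimax risk for estimating $\max(h,0)^\alpha$ from one $N(h,1)$ observation. This constant was left undetermined by Takatsu and Kuchibhotla (2024).
\end{example}

\begin{example}[The largest of several endpoints]\label{ex:max}
Let $X$ have independent coordinates distributed as $\mathrm{Unif}(0,\theta_j)$, with $\theta\in[1,2]^m$, and let $\psi(\theta)=\max_j\theta_j$. The model is irregular and the functional is non-differentiable. Evaluating the limit problems (Appendix~\ref{app:applications}) gives $n^2R_n(\Theta)\to4$ for every $m$.
\end{example}

\subsection{Singular models}
Condition \ref{as:dim} holds whenever $H$ is comparable to the Euclidean distance between finite-dimensional features. This is the case for every model on a finite sample space. It is also the case for Gaussian location mixtures with a bounded number of components and bounded centers, where the features are moment tensors (Doss, Wu, Yang and Zhou, 2023). Theorems~\ref{thm:global} and~\ref{thm:local} therefore apply to all bounded definable functionals of latent class models and of such mixtures. No identifiability or separation condition is needed.

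\section{The role of finite dimension}\label{sec:infinite}
Definability alone does not make the modulus the correct rate.

\begin{example}[An unknown gap]
Let $P_{a,w}$ be uniform on $[0,1]\setminus[a,a+w]$, where $0\le w\le1/2$ and $0\le a\le1-w$, and let $\psi=w$. Since $H^2\ge|w-w'|$, we have $\omega^2(n^{-1/2})\le n^{-2}$. Now take $w=(\log n)/(2n)$ and mix the $n$-fold products over $N=\lfloor1/w\rfloor$ disjoint gaps. The chi-squared divergence of this mixture from the uniform law is at most $(1-w)^{-n}/N\to0$. Hence $R_n(\Theta)\ge c(\log n/n)^2$.
\end{example}

In this example the lower bound is repaired by testing between mixtures, as in the method of fuzzy hypotheses (Tsybakov, 2009, Section 2.7.4). For an infinite-dimensional target, even that method can fail.

\begin{theorem}[Estimation does not reduce to testing]\label{thm:counter}
There are a model on a countable sample space, a functional $\psi$ with values in the unit ball of $\ell_2$, and a constant $C$ such that the following hold.
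\begin{enumerate}
\item[(i)] $R_n(\Theta)\ge1/4$ for every $n$.
\item[(ii)] If $\psi(A)$ and $\psi(B)$ are at distance at least $\rho$, then $A$ can be tested against $B$ from $\lceil16/\rho^2\rceil$ observations, with both error probabilities at most $1/4$.
\item[(iii)] For every $1$-Lipschitz $g:\ell_2\to\R$, the minimax squared risk for $g\circ\psi$ is at most $C/n$.
\end{enumerate}
\end{theorem}
Thus tests between separated hypotheses, however composite, detect no difficulty beyond the parametric rate. The same is true of any bound obtained by projecting $\psi$ onto one direction.

\section{Concluding remarks}\label{sec:conclusion}
For definable models of finite Hellinger dimension, exact minimax constants do not depend on differentiability or regularity. The modulus of continuity gives the rate, Gaussian and Poisson limit problems give the constant, and finitely supported priors approach that constant at every sample size.

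The results have three limitations. The constant is characterized rather than evaluated, and we make no claim that the estimator is computationally efficient. We do not know whether exact constants always exist in definable models of infinite Hellinger dimension. Nonparametric problems, such as estimating a H\"older density at a point, are not covered.

\newpage
\begin{appendices}
\section{Proof of the non-asymptotic bound}
In this appendix we write $d:=\sqrt n\,H$. Since $H\le\sqrt2$, condition \ref{as:dim} implies that every separated subset of $\Theta$ is finite.

\subsection{A preliminary estimator}
\begin{lemma}[Le Cam, 1973; Birg\'e, 1983]\label{lem:pilot}
Under \ref{as:dim}, there is an estimator $\tilde\theta$, taking finitely many values in $\Theta$, such that $\E_\theta\, d^p(\tilde\theta,\theta)\le C(D,p)$ for all $\theta$, $n$ and $p>0$.
\end{lemma}
\begin{proof}
We use the Le Cam--Birg\'e tests. For $u,v\in\Theta$ with $d(u,v)>0$, there is a test between $u$ and $v$ whose error probability is at most $\exp\{-d^2(u,v)/8\}$ whenever $\theta$ lies within distance $d(u,v)/4$ of one of them.

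Let $S$ be a maximal set with mutual distances greater than $1$. For $u\in S$, let $\mathcal D(u)$ be the largest distance from $u$ to a point of $S$ that beats it, or zero if there is none. Let $\tilde\theta$ minimize $\mathcal D$. Any $u,v\in S$ satisfy $d(u,v)\le\max\{\mathcal D(u),\mathcal D(v)\}$, so $d(\tilde\theta,u)\le\mathcal D(u)$ for every $u\in S$. Choose $u\in S$ with $d(u,\theta)\le1$. For $t\ge4$, a union bound over dyadic shells gives
\[
P_\theta\{\mathcal D(u)>t\}\le\sum_{j\ge0}(2^{j+3}t)^D\exp(-4^jt^2/8).
\]
The moment bounds follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
The lower bound is immediate. For the upper bound, fix $L\ge1$ and $\delta\in(0,1)$, to be chosen later, and put $\Lambda:=(1+2L)^\beta$. Let $c_1,\dots,c_J$ be a maximal set with mutual distances greater than $L$, and let $B_j:=\{\theta:d(\theta,c_j)\le2L\}$.

\paragraph{Local estimators.}
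By \ref{as:dim}, the set $B_j$ splits into at most $(8L/\delta)^D$ cells of diameter at most $2\delta$. By \ref{as:growth}, the set $\psi(B_j)$ lies in the norm ball of radius $\Lambda r$ around $\psi(c_j)$. This ball is covered by $(3\Lambda/\delta)^q$ balls of radius $\delta r$. Intersect the two decompositions and pick one point from each nonempty cell. We obtain $F_j\subseteq B_j$ with
\[
|F_j|\le k_0:=(8L/\delta)^D(3\Lambda/\delta)^q,
\]
such that each $\theta\in B_j$ has a partner $\theta'\in F_j$ with $d(\theta,\theta')\le2\delta$ and $\|\psi(\theta)-\psi(\theta')\|\le2\delta r$.

Let $T_j$ have maximal risk at most $R_n(F_j)+\delta r^2$ over $F_j$. Whenever $\|T_j-\psi(c_j)\|>2\Lambda r$, replace $T_j$ by $\psi(c_j)$. This reduces the loss at every point of $B_j$, and afterwards the error is at most $3\Lambda r$ on $B_j$. The total variation distance between $P_\theta^{\otimes n}$ and $P_{\theta'}^{\otimes n}$ is at most $d(\theta,\theta')$. Changing first the target and then the distribution therefore gives
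\begin{equation}\label{eq:localrisk}
\sup_{\theta\in B_j}\E_\theta\|T_j-\psi(\theta)\|^2\le R_n(F_j)+\delta r^2+12\Lambda\delta r^2+18\Lambda^2\delta r^2\le R_n(F_j)+31\Lambda^2\delta r^2 .
\end{equation}

\paragraph{A random partition.}
Let $\rho$ be uniform on $[L,2L]$, independently of the data. Let $j_\rho(\theta)$ be the first $j$ with $d(\theta,c_j)\le\rho$, so that $\theta\in B_{j_\rho(\theta)}$. If $j_\rho(\theta)\ne j_\rho(\theta')$, then $\rho$ lies between $d(\theta,c_j)$ and $d(\theta',c_j)$, where $j$ is the smaller of the two indices. When $d(\theta,\theta')\le L$, this $c_j$ is within $3L$ of $\theta$, and there are at most $12^D$ such centers. Hence
\begin{equation}\label{eq:partition}
P_\rho\{j_\rho(\theta)\ne j_\rho(\theta')\}\le12^Dd(\theta,\theta')/L .
\end{equation}
This bound is trivial when $d(\theta,\theta')>L$.

\paragraph{Combining the local estimators.}
Let $M:=L^{1/4}$. Put $T_j^*:=T_j$ if $\|T_j-\psi(\tilde\theta)\|\le Mr$, and $T_j^*:=\psi(\tilde\theta)$ otherwise. The final estimator is
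\[
T:=\frac1L\int_L^{2L}T^*_{j_\rho(\tilde\theta)}\,d\rho .
\]
Fix $\theta$, and write $\tau:=d(\tilde\theta,\theta)$ and $e:=\|\psi(\tilde\theta)-\psi(\theta)\|\le r(1+\tau)^\beta$. Every $T_j^*$ has error at most $Mr+e$. If $e\le Mr/2$, clipping does not increase the error, because a clipped $T_j$ has error greater than $Mr/2$. Therefore
\[
\|T^*_{j_\rho(\tilde\theta)}-\psi(\theta)\|^2\le\|T_{j_\rho(\theta)}-\psi(\theta)\|^2+e^2\,I\{e>Mr/2\}+(Mr+e)^2\,I\{j_\rho(\tilde\theta)\ne j_\rho(\theta)\}.
\]
The index $j_\rho(\theta)$ does not depend on the data, so \eqref{eq:localrisk} bounds the expectation of the first term. The second term has expectation at most $4\E_\theta e^4/(Mr)^2$. By \eqref{eq:partition}, the third has expectation at most $12^DL^{-1}\E_\theta[(Mr+e)^2\tau]$. By Lemma~\ref{lem:pilot}, the sum of these two bounds is at most $C_1r^2/\sqrt L$ for some $C_1=C_1(D,\beta)\ge1$. Jensen's inequality now gives
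\[
\E_\theta\|T-\psi(\theta)\|^2\le\max_jR_n(F_j)+31\Lambda^2\delta r^2+C_1r^2/\sqrt L .
\]
Choose $L=(2C_1/\varepsilon)^2$ and $\delta=\varepsilon/(62\Lambda^2)$. Each $F_j$ has at most $k_0$ points and $d$-diameter at most $4L$. Both numbers are at most $(C/\varepsilon)^C$, which proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:limsup}}
Let $\cE$ be a limit problem. By continuity of \eqref{eq:bayes}, along its subsequence,
\begin{equation}\label{eq:lecam}
R_n(\Theta_n)/r_n^2\ge R_n(\{\theta_{n,1},\dots,\theta_{n,k}\})/r_n^2\longrightarrow R(\cE).
\end{equation}
Conversely, fix $\varepsilon$ and take $k$ from Theorem~\ref{thm:finite}. For large $n$, there is a $k$-tuple $F_n$ in $\Theta_n$, of diameter at most $k/\sqrt n$, with $R_n(\Theta_n)\le R_n(F_n)+2\varepsilon K^2r_n^2$. Its normalized targets are bounded by \ref{as:growth}. Take a subsequence that realizes the limit superior. By compactness, a further subsequence converges to a limit problem $\cE$. The limit superior is then at most $R(\cE)+2\varepsilon K^2$, which is finite. Since $\varepsilon$ is arbitrary, the claim follows. \qed

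\section{Integrals of definable functions}
Hellinger transforms are parametric integrals. For subanalytic integrands such integrals are definable (Comte, Lion and Rolin, 2000). For general definable integrands, the following approximate statement is enough for our purposes.

\begin{lemma}\label{lem:integral}
Let $f(t,x)\ge0$ be definable on $\R^l\times\R^m$, and let $\varepsilon>0$. There is a definable $F:\R^l\to[0,\infty]$ such that, for all $t$,
\[
\int f(t,x)\,dx\le F(t)\le(1+\varepsilon)\int f(t,x)\,dx .
\]
\end{lemma}

The proof takes place in elementary extensions of $(\R_{\mathcal G},\exp)$. An element is \emph{finite} if its absolute value is bounded by an integer. We write $a\asymp b$ if $a/b$ and $b/a$ are both finite. We use two published facts.
\begin{enumerate}[label=\textbf{(F\arabic*)},leftmargin=1.5cm]
\item\label{F1} The structure $\R_{\mathcal G}$ is o-minimal and polynomially bounded. Every function definable in $(\R_{\mathcal G},\exp)$ is piecewise given by terms built from $\R_{\mathcal G}$-definable functions, $\exp$ and $\log$ (van den Dries and Speissegger, 2000).
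\item\label{F2} Let $M\subseteq K$ be elementary extensions of $\R_{\mathcal G}$, where $K$ is the definable closure of $M$ and finitely many elements. Then $(K^{>0}/{\asymp})/(M^{>0}/{\asymp})$ is a finite-dimensional vector space over the field of exponents of $\R_{\mathcal G}$, which is a subfield of $\R$. This is the Wilkie inequality (van den Dries, 1997, Section 5).
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
By Tonelli's theorem and induction, we may assume that $m=1$. Infinite values cause no difficulty in the induction, because a definable subset of $\R$ has positive measure exactly when it contains an interval.

\paragraph{Reduction to one point.}
Fix a real $\eta\in(0,1)$. Call $G$ a \emph{primitive at $x$} if $G$ is $C^1$ near $x$ and $|G'(x)-f(t,x)|\le\eta f(t,x)$. We claim that there are finitely many definable families of functions, and an integer $N_0$, with the following property. For every $t$, at most $N_0$ points cut $\R$ into intervals, on each of which some member of these families is a primitive. Given the claim, definable choice selects the points and the members definably in $t$. The sum of the increments of the primitives is then definable, and it lies between $(1-\eta)\int f$ and $(1+\eta)\int f$. Taking $\eta$ small and rescaling proves the lemma.

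Suppose that the claim fails. By compactness, there are an elementary extension $M$ and $t\in M^l$ for which it fails for every choice of families and of $N_0$. By o-minimality, no finite collection of $M$-definable functions then provides primitives at all but finitely many points of $M$. By compactness again, some elementary extension of $M$ contains a point $\xi\notin M$ at which no $M$-definable function is a primitive. We obtain a contradiction by constructing one.

\paragraph{A derivation.}
Let $N:=\{g(\xi):g\text{ is $M$-definable}\}$. Every $M$-definable set containing $\xi$ contains an $M$-definable open interval around $\xi$. Hence $\partial(g(\xi)):=g'(\xi)$ is a well-defined derivation of $N$, with kernel $M$. Write $g^\dagger:=\partial g/g$. Call $g\ne0$ \emph{new} if $g\not\asymp b$ for all $b\in M$. We first show that
\begin{equation}\label{eq:star}
\text{if $g$ is new and $u$ is finite, then $\partial u/g^\dagger$ is infinitesimal.}
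\end{equation}
We may assume that $g>0$. If \eqref{eq:star} fails, there are reals $c,B>0$ with $|u'|\ge c|g'/g|>0$ and $|u|\le B$ at $\xi$. These inequalities then hold on an $M$-definable interval around $\xi$, on which $g>0$ and both functions are $C^1$. Take $x_0\in M$ in this interval. Cauchy's mean value theorem gives $|\log g(\xi)-\log g(x_0)|\le2B/c$. Thus $g(\xi)\asymp g(x_0)\in M$, which is a contradiction.

\paragraph{A subfield of finite rank.}
Write $f$ for $f(t,\xi)$. By \ref{F1}, $f$ is the value of a term at $\xi$. Let $K$ be the $\R_{\mathcal G}$-definable closure of $M$, $\xi$, and the values of all its subterms. Then $K$ is closed under $\partial$. Indeed, an element in the $\R_{\mathcal G}$-definable closure of $M$ and a tuple $a$ is a definable function of a subtuple that is independent over $M$. This function is $C^1$ near that subtuple, so the chain rule shows that the derivative of the element lies in $K$ once $a$ and $\partial a$ do. Together with $\partial\xi=1$, $\partial e^a=e^a\partial a$ and $\partial\log a=\partial a/a$, induction over the subterms proves the assertion.

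Let $g_1,\dots,g_j\in K^{>0}$ be new, with $g_1^\dagger,\dots,g_j^\dagger$ in distinct $\asymp$-classes. We claim that they are independent in the vector space of \ref{F2}. Otherwise $\prod g_i^{\lambda_i}=bu$ with $b\in M$, $u\asymp1$, and real exponents $\lambda_i$ that are not all zero. Then $\sum\lambda_ig_i^\dagger=\partial u/u$. The left side has the order of its largest nonzero term, which contradicts \eqref{eq:star}. By \ref{F2}, the elements $g^\dagger$, for new $g\in K$, therefore fall into finitely many $\asymp$-classes.

\paragraph{Construction of the primitive.}
If $f=0$, take $G=0$. If $f\ne0$ is not new, then $f/b-1$ is infinitesimal for some $b\in M$, and we take $G=b\xi$. Otherwise choose a new $g\in K^{>0}$ for which $g^\dagger$ has the smallest order, and put $h:=f/g^\dagger\in K$. If $h$ is not new, choose $b\in M$ with $h/b-1$ infinitesimal, and take $G=b\log g$. If $h$ is new, then $u:=g^\dagger/h^\dagger$ is finite by the choice of $g$. In this case we take $G=hu$, so that
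\[
\partial G=hg^\dagger+h\,\partial u=f\,(1+\partial u/g^\dagger).
\]
By \eqref{eq:star}, the term $\partial u/g^\dagger$ is infinitesimal. In every case $G$ is a primitive at $\xi$, which is the desired contradiction.
\end{proof}

Applying Lemma~\ref{lem:integral} to $(p_\theta^{1/2}-p_{\theta'}^{1/2})^2$ gives, for each $\varepsilon>0$, a definable function $H_\varepsilon$ with $H\le H_\varepsilon\le(1+\varepsilon)H$.

\section{Proofs of asymptotic properties}
\subsection{Proof of Theorem~\ref{thm:limits}}
Replacing $r_n$ by $r(n)$ does not change the limit problems. Let $\cE$ be a $k$-point limit problem, obtained from tuples with $\sqrt n\,H(\theta_{n,i},\theta_{n,1})\le b$. For $\alpha\in\Delta_k$ and a tuple $\vartheta=(\theta_1,\dots,\theta_k)$, define
\[
h_\alpha(\vartheta):=\int\Big(\sum_i\alpha_ip_{\theta_i}-\prod_ip_{\theta_i}^{\alpha_i}\Big)\in[0,1].
\]
The Hellinger transform of the $n$-fold products equals $(1-h_\alpha)^n$. The integrand is nonnegative and definable. For $\eta\in(0,1)$, Lemma~\ref{lem:integral} therefore gives a definable $\tilde h_\alpha$ with $h_\alpha\le\tilde h_\alpha\le(1+\eta)h_\alpha$. Uniformly in $\vartheta$,
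\begin{equation}\label{eq:transform}
|(1-h_\alpha)^n-e^{-n\tilde h_\alpha}|\le|(1-h_\alpha)^n-e^{-nh_\alpha}|+\eta\,nh_\alpha e^{-nh_\alpha}\le1/n+\eta .
\end{equation}
Fix a finite set $\mathcal A$ of rational points of $\Delta_k$. Let $S$ be the set of real $s\ge1$ for which some $\vartheta\in\Theta_s^k$ satisfies, for all $i\le k$ and $\alpha\in\mathcal A$,
\[
\sqrt s\,H_1(\theta_i,\theta_1)\le2b,\qquad
|e^{-s\tilde h_\alpha(\vartheta)}-\varphi_\cE(\alpha)|\le2\eta,\qquad
\Big\|\frac{\psi(\theta_i)-\psi(\theta_1)}{r(s)}-z_i\Big\|_2\le\eta .
\]
The set $S$ is definable. By \eqref{eq:transform}, it contains all large members of the original subsequence. By o-minimality, it therefore contains a half-line.

Now let $\eta\to0$ and let $\mathcal A$ exhaust the rational points, slowly with $n$. This gives tuples for all large $n$ that satisfy (i) and (iii) of Definition~\ref{def:limit}. By \eqref{eq:transform}, their transforms converge to $\varphi_\cE$ at every rational $\alpha$. A Hellinger transform is continuous on the relative interior of each face of $\Delta_k$. Hence every weak cluster point of the standard measures has transform $\varphi_\cE$, and compactness gives (ii) of Definition~\ref{def:limit}. This proves part (i) of the theorem.

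For part (ii), relation \eqref{eq:lecam} now holds along the whole sequence. The limit inferior is thus at least $\sup_\cE R(\cE)$, which equals the limit superior by Corollary~\ref{cor:limsup}. \qed

\subsection{The modulus of continuity}
\begin{lemma}\label{lem:modulus}
Let the model be definable and $\psi$ bounded and definable. Either $\omega(\delta)=O(\delta^A)$ for every $A$, or the following holds. As $\delta\downarrow0$, the function $\omega$ is asymptotic to a positive definable function that is regularly varying with some index $\gamma\ge0$. Moreover, there is a constant $K$ such that $\omega(t\delta)\le Kt^{\gamma+1}\omega(\delta)$ for all $t\ge1$ and all small $\delta$. The same dichotomy holds for $\omega_0$.
\end{lemma}
\begin{proof}
For $\varepsilon\in(0,1]$, choose a polyhedral norm between $\|\cdot\|$ and $(1+\varepsilon)\|\cdot\|$. Let $w_\varepsilon$ be the modulus defined by this norm and $H_\varepsilon$. It is definable, bounded and nondecreasing, and
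\begin{equation}\label{eq:sandwich}
w_\varepsilon(\delta)/(1+\varepsilon)\le\omega(\delta)\le w_\varepsilon((1+\varepsilon)\delta).
\end{equation}
If $\omega$ vanishes near zero, we are in the first case. Otherwise $w_\varepsilon>0$, and the definable function $\delta w_\varepsilon'(\delta)/w_\varepsilon(\delta)$ has a limit in $[0,\infty]$ as $\delta\downarrow0$. This limit equals $\lim\log w_\varepsilon(\delta)/\log\delta$, so by \eqref{eq:sandwich} it does not depend on $\varepsilon$. Call it $\gamma$. If $\gamma=\infty$, we are again in the first case.

If $\gamma<\infty$, each $w_\varepsilon$ is regularly varying with index $\gamma$. By \eqref{eq:sandwich}, all cluster values of $\omega/w_\varepsilon$ lie in $[(1+\varepsilon)^{-1},(1+\varepsilon)^\gamma]$. The ratio $w_\varepsilon/w_1$ is definable, so it converges. Hence
\[
0<\limsup\omega/w_1\le(1+\varepsilon)^{\gamma+1}\liminf\omega/w_1<\infty .
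\]
Letting $\varepsilon\to0$ shows that $\omega/w_1$ has a finite positive limit. The growth bound follows from \eqref{eq:sandwich}, because $w_1$ is bounded and $\delta w_1'/w_1\le\gamma+1$ near zero. The proof for $\omega_0$ is identical, with $\theta'=\theta_0$ held fixed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
In the first case of Lemma~\ref{lem:modulus}, boundedness gives $\omega(\delta)\le C_A\delta^A$ for all $\delta$. By Lemma~\ref{lem:pilot}, the estimator $\psi(\tilde\theta)$ has risk at most $C_A^2\E_\theta H^{2A}(\tilde\theta,\theta)=O(n^{-A})$.

In the second case, $r_n:=\omega(n^{-1/2})$ is asymptotic to a definable function of $n$. For all large $n$,
\[
\|\psi(\theta)-\psi(\theta')\|\le\omega(H(\theta,\theta'))\le Kr_n\{1+\sqrt n\,H(\theta,\theta')\}^{\gamma+1}.
\]
Theorem~\ref{thm:limits}(ii) with $\Theta_s=\Theta$ gives the limit, and \eqref{eq:twopoint} bounds it from below. \qed

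\subsection{Proof of Theorem~\ref{thm:local}}
For $c\ge1$, the sets $\Theta_s^c:=\{\theta:H_1(\theta,\theta_0)\le c/\sqrt s\}$ form a definable family, and
\[
\Theta_n^c\subseteq B(\theta_0,c/\sqrt n)\subseteq\Theta_n^{2c}.
\]
Put $r_n:=\omega_0(n^{-1/2})$. By Lemma~\ref{lem:modulus}, $r_n$ is asymptotic to a definable function. For large $n$, the set $\Theta_n^c$ satisfies \ref{as:dim}, and it satisfies \ref{as:growth} with $\beta=0$ and $r=2Kc^{\gamma+1}r_n$. By Theorem~\ref{thm:limits}(ii), $R_n(\Theta_n^c)/r_n^2$ converges to the supremum of $R(\cE)$ over $\cL(\Theta_n^c,r_n)$. These sets of problems increase to $\cL(\theta_0)$ as $c\to\infty$. The inclusions above complete the proof. \qed

\section{Derivations for the applications}\label{app:applications}
\subsection{Proof of Proposition~\ref{prop:affine}}
Write $g(y)=Ay+b$ and $\eta(g):=H(\mathrm{id},g)$. Then $H(g,g')=\eta(g^{-1}g')$. All balls of radius $\delta$ in the affine group therefore have the same measure $V(\delta)$ under the left Haar measure $|\det A|^{-m-1}dA\,db$.

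\paragraph{A H\"older bound.}
For $M\ge1$, let $f_M:=\min(f,M)\,I\{|x|\le M\}$. The integrability assumption gives $\|f-f_M\|_1\le CM^{-a}$. By o-minimality, $f_M$ has a bounded number of monotone pieces on each line parallel to an axis, uniformly in the line and in $M$. Its total variation is thus at most $CM^m$. For $g$ near the identity, transporting $f_M$ by $g$ changes it in $L_1$ by at most $CM^{m+1}|g-\mathrm{id}|$. Since $H^2$ is at most the $L_1$ distance, optimizing over $M$ gives
\begin{equation}\label{eq:holder}
\eta^2(g)\le C|g-\mathrm{id}|^{a/(m+1+a)} .
\end{equation}
In particular, $V(\delta)\ge c\delta^{A_0}$ for some $A_0$ and all small $\delta$.

\paragraph{Small balls have finite measure.}
Approximate $f^{1/2}$ in $L_2$ by a bounded function supported in a Euclidean ball $U$. Up to an arbitrarily small error, the Hellinger affinity of $P_{\mathrm{id}}$ and $P_g$ is at most
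\[
C|\det A|^{-1/2}\operatorname{vol}(U\cap gU)\le C\prod_i\min(s_i,1/s_i)^{1/2},
\]
where the $s_i$ are the singular values of $A$. The left side vanishes when $A$ is bounded and $b$ is large. The affinity therefore tends to zero as $g$ leaves compact sets. Thus $\{\eta\le1\}$ is relatively compact, and $V(1)<\infty$.

\paragraph{Doubling.}
Apply Lemma~\ref{lem:integral} to the Haar measure of $\{g:H_1(\mathrm{id},g)\le\delta\}$. This gives a definable $\tilde V$ with $V(\delta/2)\le\tilde V(\delta)\le2V(\delta)$. Near zero, $\tilde V$ is bounded above and is at least a power of $\delta$, so $\delta\tilde V'/\tilde V$ has a finite limit. Hence $V(2\delta)\le CV(\delta)$ for small $\delta$. A ball of radius $t\delta$ contains at most $V(2t\delta)/V(\delta/2)$ points at mutual distances greater than $\delta$. This proves \ref{as:dim} for balls of small radius. By \eqref{eq:holder}, finitely many such balls cover $\Theta$, which gives \ref{as:dim} in general after increasing $D$.

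\paragraph{The rate is polynomial.}
If $\Theta$ is connected, two points with different values of $\psi$ are joined by a definable path in $\Theta$, and such a path has finite length. Cut it into $N$ pieces of equal length. Across one of the pieces, $\psi$ changes by at least $c/N$. By \eqref{eq:holder}, the endpoints of that piece are within Hellinger distance $CN^{-a'}$ for some $a'>0$. This excludes case (i) of Theorem~\ref{thm:global}. \qed

\subsection{Derivation for Example~\ref{ex:max}}
Here $H^2(\theta,\theta')$ is comparable to $\|\theta-\theta'\|_1$, so Theorem~\ref{thm:limits}(ii) applies with $r_n=1/n$ and $\beta=2$. Consider a limit problem. Along a subsequence, the base point converges to some $\vartheta\in[1,2]^m$. Also, $n$ times the difference between its $j$th coordinate and its largest coordinate converges to some $d_j\in[-\infty,0]$. The limit problem is then a finite subproblem of the following one: observe $Z_j=h_j-\vartheta_jE_j$, where the $E_j$ are independent standard exponential variables, and estimate $\max_j(h_j+d_j)$.

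All coordinates with $d_j>-\infty$ share the same value $\vartheta_j=v\le2$. The estimator $\max_j(Z_j+d_j)+v$ has error $v(1-W)$, where $W=\min_j(E_j+a_j)$, every $a_j$ is nonnegative, and one of them is zero. Since $P(W>s+t)\le e^{-t}P(W>s)$ for $s,t\ge0$,
\[
\E W^2=2\int_0^\infty\!\!\int_0^\infty P(W>s+t)\,dt\,ds\le2\E W .
\]
Hence $\E(1-W)^2\le1$, and every limit problem has risk at most $4$. Now let one coordinate vary near $2$ and set the others equal to $1$. This yields every finite subproblem of the exponential shift with scale $2$. The supremum of their risks is the risk of the Pitman estimator, which is $4$.

\section{Proof of Theorem~\ref{thm:counter}}
\paragraph{The model.}
For $J\ge2$, define $d_j:=2J^2(D_{j-1}+J+5)$ recursively, where $D_j:=d_1+\dots+d_j$ and $D_0:=0$. Let $\Theta_J$ consist of all $\theta=(b_1,\dots,b_J)$ with $b_j\in\mathbb F_2^{d_j}$, and let $\Theta$ be the disjoint union of the sets $\Theta_J$. Regarding the entries as real numbers, put $\psi(\theta):=((Jd_j)^{-1/2}b_j)_{j\le J}$, padded with zeros.

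Every observation reveals $J$. With probability $1/J$ it also reveals $\theta$. Otherwise it reveals a uniformly random level $j$, a uniformly random binary matrix $M$ of size $d_j\times D_{j-1}$, and the vector
\[
y=b_j+M(b_1,\dots,b_{j-1}).
\]

\paragraph{Proof of (i).}
Fix $n$ and take the uniform prior on $\Theta_J$. With probability tending to one as $J\to\infty$, the parameter is not revealed and the $n$ levels are distinct. Given the matrices and the blocks at the other levels, the vectors $y$ are then a triangular bijective function of the blocks at the observed levels. They are therefore uniform and independent of the other $J-n$ blocks. Each of those blocks contributes $1/(4J)$ to the Bayes risk. Letting $J\to\infty$ proves (i).

\paragraph{Proof of (ii).}
Since $J$ is observed, we may assume that $A,B\subseteq\Theta_J$. Let $n=\lceil16/\rho^2\rceil$. If $J\rho^2\le8$, then $\theta$ is revealed with probability at least $1-e^{-2}$. So suppose that $J\rho^2>8$, and put $L:=\lfloor J\rho^2/4\rfloor$.

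Call a subset of $\mathbb F_2^{d_j}$ \emph{thin} if its density is at most $\exp\{-d_j/(2J^2)\}$. By the bounded differences inequality, two sets at Hamming distance at least $\delta d_j$ have densities whose product is at most $e^{-\delta^2d_j}$. Two sets that are not thin therefore contain points at distance less than $d_j/J$.

We define a cost $c_A(u)$ for each prefix $u=(b_1,\dots,b_j)$ by backward induction. At full length, it is $0$ on $A$ and $\infty$ off $A$. Otherwise it is the smaller of
\[
1+\min_bc_A(ub)\qquad\text{and}\qquad\min\{c:\ \{b:c_A(ub)\le c\}\text{ is not thin}\}.
\]
Thus $c_A(ub)\ge c_A(u)-1$, and the set $S_A(u):=\{b:c_A(ub)<c_A(u)\}$ is thin. Define $c_B$ and $S_B$ in the same way.

Suppose that $c_A(u)+c_B(u)$ is finite. Extend $u$ one level at a time toward $A$, and separately toward $B$, without increasing either cost. At each level, we can either lower one of the costs or choose the two blocks from sets that are not thin, and hence within distance $d_j/J$. This produces points of $A$ and $B$ whose targets have squared distance at most $\{c_A(u)+c_B(u)+1\}/J$. Consequently, for every prefix $u$,
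\begin{equation}\label{eq:costs}
c_A(u)+c_B(u)\ge J\rho^2-1>2L .
\end{equation}

Say that an observation $(j,M,y)$ \emph{proposes} the prefix $ub$ if $u$ has length $j-1$ and $b=y+Mu$ belongs to $S_A(u)\cup S_B(u)$. If $u$ is the true prefix, then so is $ub$. If $u$ is false, then $y+Mu$ is uniform. One observation therefore proposes a false prefix with probability at most $2^{D_{j-1}+1}\exp\{-d_j/(2J^2)\}\le2e^{-J-5}$. Since $n\le2J$, the probability of any false proposal is less than $0.01$.

The test uses $\theta$ if it is revealed. Otherwise it takes the longest proposed prefix $u$, or the empty prefix if there is none, and accepts $A$ exactly when $c_A(u)\le L$. Suppose that $\theta\in A$ and that there is no false proposal. Along the prefixes of $\theta$, the cost $c_A$ ends at zero and falls by at most one per level. Hence $c_A(u)$ is at most the number of falls after $u$. If there are at most $L$ falls in total, the test is correct. Otherwise it is correct as soon as $\theta$ is revealed or the level of one of the last $L$ falls is observed, because the prefix ending at that level is then proposed. The probability that neither happens is at most $e^{-nL/J}\le e^{-2}$. If $\theta\in B$, the same argument gives $c_B(u)\le L$, and then $c_A(u)>L$ by \eqref{eq:costs}. Both error probabilities are less than $e^{-2}+0.01<1/4$.

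\paragraph{Proof of (iii).}
By (ii) and majority voting, sets whose targets are at distance at least $\rho$ can be tested with error probabilities at most $Ce^{-cn\rho^2}$. Cover the range of $g\circ\psi$ by a finite grid with spacing $\delta=n^{-1/2}$. For grid points $s<t$ with $t-s\ge4\delta$, test $\{g\circ\psi\le s+\delta\}$ against $\{g\circ\psi\ge t-\delta\}$. The targets of these sets are at distance at least $(t-s)/2$. Select the grid point that minimizes $\mathcal D$, defined as in the proof of Lemma~\ref{lem:pilot}. If $s$ is a grid point within $\delta$ of the true value, the selected point is within $\max\{4\delta,\mathcal D(s)\}$ of $s$. Finally, $P\{\mathcal D(s)\ge j\delta\}\le C\sum_{i\ge j}e^{-ci^2}$ for $j\ge4$. The squared risk is therefore at most $C/n$. \qed
\end{appendices}
\end{document}
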